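\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Logarithmic Law for the Diffusion Effect on Chirality Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The effect of fast diffusion on chirality selection is determined exactly in the two-dimensional lattice model of Shibata, Saito and Hyuga. Achiral molecules A are converted into enantiomers R and S by nonlinear autocatalysis, are recycled, and move through vacancies with a diffusion coefficient $D$.

We prove that an initially homochiral system settles on a plateau which lasts at least for a time $\exp(D^\beta)$, $\beta>0$. The concentration at which the plateau has enantiomeric excess $\phi$ is $c(\phi;D)=c(\phi;\infty)+[B(\phi)+o(1)]\ln D/D$, where $B$ is explicit in terms of the rates and the tracer diffusion coefficient. The plateau also bounds the excess of every stationary state of the infinite lattice. The interpolation formula proposed earlier therefore fails at large $D$. For fast recycling $B$ can be negative, and faster diffusion then weakens the selection.
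\end{abstract}

\maketitle

\section{Introduction}

Living matter uses only one of the two mirror forms of its amino acids and sugars, and any explanation of this fact needs a mechanism that amplifies and maintains an enantiomeric excess (ee) \cite{review}. Frank proposed autocatalysis with mutual antagonism \cite{frank}, and the Soai reaction showed amplification in the laboratory \cite{soai}. In a closed, well-mixed system, nonlinear autocatalysis combined with recycling selects a definite chiral state \cite{sh1}.

In a dilute solution the catalysts first have to meet. Following Ref.~\cite{sh2}, Shibata, Saito and Hyuga (SSH) \cite{ssh} simulated a lattice model and found that the concentration $c(\phi;D)$ needed for an ee $\phi$ falls as the diffusion coefficient $D$ grows. They described the data by
\begin{equation}
c(\phi;D)=\frac{c(\phi;0)+c(\phi;\infty)AD/\lambda}{1+AD/\lambda},
\label{interp}
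\end{equation}
where $\lambda$ is the recycling rate and $A$ is fitted. They noticed a systematic misfit at large $D$ and left it unexplained. Noise and diffusion have also been studied in other chiral models \cite{gleiser,hz,jbg}, but to our knowledge the large-$D$ law has remained unknown.

More is known when any two neighbors may exchange places. Rapid stirring of this kind leads to reaction-diffusion equations \cite{dfl,dn}. In two dimensions the scale $\ln D/D$ appears in Konno's bounds on the threshold of the contact process \cite{konno}, and in the entropy bounds of Jara and Menezes \cite{jm}, which were extended to stationary states with weak interaction in Ref.~\cite{gjmm}. These works give orders of magnitude. A related logarithm shifts the critical point of medium-range Ising models \cite{lbb}. The SSH model has two further difficulties. It is bistable, and its molecules block one another, so that the current of a species is not a gradient \cite{quastel,erignoux}.

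Here we prove that the long-lived chiral state obeys
\begin{equation}
c(\phi;D)=c(\phi;\infty)+B(\phi)\,\ep+o(\ep),\qquad \ep=\frac{\ln D}{D},
\label{main}
\end{equation}
and we calculate $B$. The model is defined in \S II. In \S III we find the exact homogeneous limit and show that its chiral order persists for a very long time. In \S IV we derive eq.~(\ref{main}) from the pair correlations, and show that $B$ takes both signs. The scope of the result is discussed in \S V.

\section{Model and Vacancy Moves}

Each site of a periodic $L\times L$ square lattice, $\sqrt D\le L\le\infty$, is vacant or holds one molecule A, R or S. An A becomes R at rate $k_0$, raised to $k_0+k_2$ when at least two of its neighbors are R, and likewise for S. Both products return to A at rate $\lambda$. As in the simulations of SSH there is no linear autocatalysis. We set $k_0=1$. A molecule hops to each vacant neighboring site at rate $D$. The generator is $D\cL_0+\cL_1$, where $\cL_0$ describes hops and $\cL_1$ reactions.

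Initially each site independently holds an R with probability $c\in(0,1)$ and is otherwise vacant. The motion does not depend on the chemistry, so the occupation numbers $n_x$ are independent with mean $c$ at every time. We write $n_x^R,n_x^S,n_x^A$ for the indicators of the species, $r_D(t),s_D(t)$ for the mean densities of R and S, and
\[
\phi_D(t)=\frac{r_D(t)-s_D(t)}{r_D(t)+s_D(t)} .
\]

If two systems share their trajectories and reaction clocks, every reaction preserves the order $\mathrm S<\mathrm A<\mathrm R$. The initial state is the highest one. Hence $r_D$ decreases and $s_D$ increases in time. Moreover, every stationary state with the same law of occupation numbers has
\begin{equation}
|\phi|\le\phi_D(t)\quad\text{for all }t .
\label{dom}
\end{equation}

Below, $C$ denotes constants independent of $D,L,t$. A probability is \emph{negligible} if it is smaller than every power of $1/D$. Configurations with fewer than two vacancies in the whole lattice are negligible and will be ignored. We denote translations by $\tau_x$ and the two unit vectors by $e$. The change of a function $F$ when the contents of a bond $b$ are exchanged is $\nabla_bF$. We put $\nabla^\circ_bF=\nabla_bF$ if $b$ holds a vacancy and $\nabla_b^\circ F=0$ otherwise, so that $\cL_0=\sum_b\nabla_b^\circ$. A subscript $e$ stands for the bond $(0,e)$. A function is \emph{odd} for $b$ if the exchange reverses its sign.

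Two adjacent molecules can be exchanged with the help of two vacancies \cite{quastel}. One brings the vacancies to the other two corners of a plaquette, exchanges the molecules in four hops, and undoes the moves of the vacancies. If the second nearest vacancy is at distance $\rho$, this takes at most $C\rho$ hops, along one of at most $C\rho^4$ routes. The routes can be made to avoid any one further occupied site. We define the weight $\omega=1$ if $(0,e)$ holds a vacancy and $\omega=\rho^8$ otherwise. All moments of $\omega$ are finite, and the event $\rho>\ln D$ is negligible.

\begin{lemma}\label{ibp}
Let $\nu$ be a homogeneous product measure, let $\mu=f\nu$ be translation invariant, and put $I=\sum_e\nu[(\nabla_e^\circ\sqrt f)^2]$. If $K$ is odd for $(0,e)$, then
\[
|\mu(K)|\le C\sqrt I\,\|K\|,\qquad \|K\|^2=\mu(\omega K^2).
\]
\end{lemma}

\noindent\emph{Proof.} On a given route, each intermediate configuration is a fixed permutation of the first, and $\nu$ is invariant under permutations. The Schwarz inequality along the routes gives
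\begin{equation}
\nu[\omega^{-1}(\nabla_e\sqrt f)^2]\le I+CI\sum_\rho\rho^{-8}\rho^4\rho^2\le CI .
\label{route}
\end{equation}
Now write $\mu(K)=-\frac12\nu(K\nabla_ef)$, factor $\nabla_ef$ as a difference of squares, and apply the Schwarz inequality again. $\square$

\section{Homogeneous Case}

\subsection{Rate Equations at $D=\infty$}

For independent sites the densities evolve by
\begin{equation}
\dot r=ak(r)-\lambda r,\qquad \dot s=ak(s)-\lambda s,\qquad a=c-r-s,
\label{ode}
\end{equation}
\[
k(x)=1+k_2(6x^2-8x^3+3x^4).
\]
The polynomial is the probability of at least two successes in four trials. SSH kept only its first term.

Equations (\ref{ode}) preserve the order in which $r$ increases and $s$ decreases. The solution starting at $(c,0)$ therefore converges to the highest fixed point. From now on $r,s,a$ denote the densities at this point, which are positive, and $\nu$ is the product measure with these densities. We assume that the point is linearly stable: the eigenvalues of the Jacobian $J$ of eq.~(\ref{ode}) have negative real parts.

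This is easy to test. Put $m(x)=k(x)/x$. A chiral fixed point has $m(r)=m(s)=M$ and $c=r+s+\lambda/M$, so that
\begin{equation}
\frac{dc}{dM}=\frac1{m'(r)}+\frac1{m'(s)}-\frac\lambda{M^2},\qquad
\det J=-\lambda rs\,m'(r)m'(s)\frac{dc}{dM}.
\label{stab}
\end{equation}
Suppose $m'(s)<0<m'(r)$. Then $J_{22}<0<J_{12}J_{21}$, so the point is stable exactly when $dc/dM>0$.

\subsection{Persistence of the Chiral Order}

We compare the system with independent molecules whose rates are slightly biased. Put $\delta=D^{-\beta}$, where $\beta>0$ is a small absolute constant.

\begin{lemma}\label{tag}
Mark the molecules independently of each other and of their motion. For a given molecule let $U$ be the indicator that at least two neighbors are marked, minus its mean. Then $|\int_0^\delta U\,dt|\le4\delta^2$, except with probability $C\exp(-\delta^{-2}/C)$.
\end{lemma}

\noindent\emph{Proof.} Seen from the molecule, the process is stationary and reversible for a product measure. Let $\bar U$ be the average of $\tau_zU$ over a nearby box of side $\ell\approx\delta^{-2}$, chosen so that $\bar U$ involves neither the origin nor its neighbors. Let $E$ be the event that a box of side $C\ell$ containing all these sites holds at least two vacancies. The events $|\bar U|>\delta$ and $E^c$ have probability at most $C\exp(-\delta^{-2}/C)$. By stationarity and Markov's inequality, it remains to bound the integral of $W=(U-\bar U)1_E$ by $\delta^2$.

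The function $U$ is turned into $\tau_zU$ by $C\ell$ exchanges that avoid the origin and preserve $E$. Routing these as in Lemma~\ref{ibp} gives $|\langle Wf\rangle|\le\ell^{C}\mathcal E(\sqrt f)^{1/2}$ for every probability density $f$. Here $\mathcal E$ is the Dirichlet form at unit hop rate, and the exponent is absolute. The Feynman--Kac bound \cite{kl} gives
\[
\ln\Big\langle e^{\theta\int_0^\delta W dt}\Big\rangle
\le\delta\sup_f\big[\theta\langle Wf\rangle-D\mathcal E(\sqrt f)\big]
\le\frac{\delta\theta^2\ell^{2C}}{4D}.
\]
Hence $|\int_0^\delta Wdt|>\delta^2$ has probability at most $2\exp(-\delta^3D\ell^{-2C})$. This is small enough when $\beta$ is small. $\square$

\begin{lemma}\label{couple}
Let $L\le\exp(2D^\beta)$ and $D/2\le t\le2\exp(D^\beta)$. The configuration $\sigma$ at time $t$ can be coupled to a sample $\sigma'$ of $\nu$ with the same occupation numbers. Except with negligible probability, the two agree outside a set $\Xi$ of independently chosen sites of density at most $C\delta$.
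\end{lemma}

\noindent\emph{Proof.} Divide time into steps of length $\delta$. In each step give each molecule three fresh unit Poisson processes, for the channels $\mathrm A\to\mathrm R$, $\mathrm A\to\mathrm S$ and recycling. A channel fires when its rate, integrated from the start of the step, passes a Poisson point. The firing has no effect if the molecule is of the wrong species. Call a molecule \emph{exposed} if it has a point below $(2+k_2+\lambda)\delta$. Only exposed molecules can react.

We define auxiliary species $\sigma^\pm$, initially R, with mean densities $r^\pm,s^\pm$. They are updated at the end of each step, for exposed molecules only. If there are several points in the above range, set $\sigma^+=\mathrm R$ and $\sigma^-=\mathrm S$. If there is one, its channel acts on $\sigma^\pm$ provided that the point lies below
\[
\delta[k(r^\pm)\pm C_0\delta],\qquad \delta[k(s^\pm)\mp C_0\delta],\qquad\text{or}\quad\delta\lambda ,
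\]
respectively. The pairs $(\sigma^-,\sigma^+)$ of different molecules are independent of each other and of the motion.

Suppose $\sigma^-\le\sigma\le\sigma^+$ at the start of a step. Throughout the step, every R molecule is exposed or has $\sigma^+=\mathrm R$, and every unexposed molecule with $\sigma^+=\mathrm S$ is an S. These two conditions define markings as in Lemma~\ref{tag}, of densities $r^++O(\delta)$ and $s^++O(\delta)$. Outside the exceptional event of that lemma, and for large $C_0$, the true integrated rate of the R channel is at most its threshold for $\sigma^+$. That of the S channel is at least its threshold. The same argument applies to $\sigma^-$, so the order survives the step. The exceptional probability, summed over all molecules and steps, is negligible.

The densities $(r^\pm,s^\pm)$ follow the Euler scheme for eq.~(\ref{ode}), with the right sides perturbed by $O(\delta)$. The exact solution converges to a linearly stable point, so they stay within $C\delta$ of it for all time. For $t\ge D/2$ they are thus within $C\delta$ of $(r,s)$. It follows that $\sigma^-\ne\sigma^+$ has probability $O(\delta)$, and that independent changes with probability $O(\delta)$ turn $\sigma^+$ into a sample $\sigma'$ of $\nu$. Let $\Xi$ consist of the molecules that are so changed, have $\sigma^-\ne\sigma^+$, or are currently exposed. $\square$

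We shall use the following consequence. Let $U$ be a function whose size and number of variables are bounded by a power of $\ln D$. Let $\Lambda$ be a box of side between $D^{\kappa_0}$ and $\sqrt D$, and let $|v_z|\le C$. For every $\kappa_0>0$ there is $\kappa_1>0$ such that
\begin{equation}
\Big|\sum_{z\in\Lambda}v_z[\tau_zU-\nu(U)]\Big|\le D^{-\kappa_1}|\Lambda|
\label{avg}
\end{equation}
except with negligible probability. For $\sigma'$ this is the bounded-difference inequality. It carries over to $\sigma$ by the binomial tail bound for the number of points of $\Xi$ in a translate of $\Lambda$. The function $U$ may contain a factor $\omega$, since $\rho$ can be cut off at $\ln D$.

\section{Finite Diffusion Constant}

\subsection{Densities on the Plateau}

Let $Dd$ be the diffusion coefficient of a tagged molecule at concentration $c$. The factor $d=d(c)$ satisfies $0<d\le1-c$ and is continuous, with $d(0)=1$ \cite{spohn,lov}. Put $w_R=ark'(r)$ and $w_S=ask'(s)$, and define
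\begin{align}
h_R={}&\frac{k'(r)}{4\pi c}\left[\frac{sw_R+rw_S-2(c-r)w_R}{2d}
+(1-c)\frac{(a-r)w_R-rw_S}{1+d}\right]\nonumber\\
&+\frac{ak''(r)w_R}{8\pi c}\left[\frac{c-r}{d}+\frac{2r(1-c)}{1+d}\right].
\label{h}
\end{align}
Define $h_S$ by interchanging the two enantiomers.

\begin{theorem}\label{thm}
Fix $k_2,\lambda>0$ and $0<c<1$, and suppose that the highest fixed point of eq.~(\ref{ode}) is linearly stable. As $D\to\infty$,
\begin{equation}
\begin{pmatrix}r_D(t)\\ s_D(t)\end{pmatrix}
=\begin{pmatrix}r\\ s\end{pmatrix}
-\ep J^{-1}\begin{pmatrix}h_R\\ h_S\end{pmatrix}+o(\ep),
\label{exp}
\end{equation}
uniformly for $D\le t\le\exp(D^\beta)$ and $\sqrt D\le L\le\infty$, and locally uniformly in $c$.
\end{theorem}

The proof occupies this and the next three subsections. Information travels at speed $O(D)$, so a lattice of side larger than $\exp(2D^\beta)$ can be replaced by one of that side with negligible error. By monotonicity, the densities at time $t$ lie between their averages over $[t/2,t]$ and $[t,2t]$. It is therefore enough to prove eq.~(\ref{exp}) for the law $\mu$ averaged over $[t,2t]$, with $D/2\le t\le\exp(D^\beta)$. This law has all the lattice symmetries, satisfies Lemma~\ref{couple}, and is almost stationary:
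\begin{equation}
|\mu(D\cL_0F+\cL_1F)|\le4D^{-1}\max|F| .
\label{stat}
\end{equation}

We use one density mode and two composition modes,
\[
\xi^0_x=n_x-c,\qquad \xi_x^R=n_x^R-\frac rc\,n_x,\qquad \xi_x^S=n_x^S-\frac sc\,n_x .
\]
A \emph{monomial} of degree $p$ is a product of $p$ such variables at distinct sites. Every local function is a constant plus a combination of monomials. Monomials on different sets of sites are orthogonal under $\nu$. Define
\[
N=\ep+\max\{|\mu(P)|:\ P\text{ a monomial of degree }2,3,4\text{ or }5\}.
\]
We shall estimate all errors in terms of $N$, and then find that $N=O(\ep)$.

Three bounds are immediate. First, expanding the square gives, for any kernel $\psi$,
\begin{equation}
\mu\Big[\Big(\sum_y\psi(y)\xi_y\Big)^2\Big]\le C\|\psi\|_2^2+N\|\psi\|_1^2 .
\label{lin}
\end{equation}
Second, $\cL_1\xi_0^\alpha$ has no constant term, because $(r,s)$ is a fixed point. The coefficients of its terms of degree one, summed over sites, form a $3\times3$ matrix $\mathcal J$. Its row $0$ vanishes and its $(R,S)$ block is $J$. Since $\mu(\xi_0^0)=0$ and $J$ is invertible, eq.~(\ref{stat}) gives $\mu(\xi_0^\alpha)=O(N)$.

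Third, the relative entropy $H$ with respect to $\nu$ obeys $\dot H\le-2DL^2I+\langle\cL_1^*1\rangle$ at each time \cite{yau,jm}, where the adjoint is taken in $L^2(\nu)$. The function $\cL_1^*1$ is a sum of translates of a five-site function. It is orthogonal to the constants and to each $\xi_x^\alpha$, so it contains only degrees $2$ to $5$. We have $0\le H\le CL^2$, and $I$ is convex in the law. Averaging in time therefore gives, for $\mu$,
\begin{equation}
I\le CN/D,\qquad\text{and so}\quad \sqrt I\le CN/\sqrt{\ln D}=o(N).
\label{I}
\end{equation}

\subsection{Correlations of Three or More Sites}

\begin{lemma}\label{cubic}
For fixed $p\ge3$, $\mu(P)=o(N)$ uniformly over monomials $P$ of degree $p$.
\end{lemma}

\noindent\emph{Proof.} We spread two factors of $P$ over growing blocks, using flows as in Ref.~\cite{jm}. Cut the periodic lattice through the widest gap between the sites of $P$ in each direction. Let $x_-$ and $x_+$ be the first and last sites in lexicographic order, and let $U$ be the product of the remaining factors. Let $q_\ell$ be the uniform distribution on $\{0,\dots,\ell-1\}^2$ convolved with itself, and put
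\[
\bar\xi_\ell^\pm=\sum_yq_\ell(y)\xi_{x_\pm\pm y},\qquad P_\ell=\bar\xi^-_\ell\,U\,\bar\xi_\ell^+ .
\]
Then $P_1=P$, and the three factors of $P_\ell$ involve disjoint sites. We let $\ell$ run over powers of two, up to the largest one, $\ell_*$, below $\sqrt D/(20p)$.

Consider $X_\ell=\ell^{-2}\sum_zv_z\tau_z(U\bar\xi^\pm_\ell)$, where $|v_z|\le C$ and $z$ ranges over a box of side at most $4\ell$. We claim that, for some $\kappa\in(0,1)$,
\begin{equation}
\|X_\ell\|\le C\ell^{-\kappa}(\ell^{-1}+\sqrt N).
\label{X}
\end{equation}

Suppose first that $\ell\le D^{\beta/8}$. Under $\nu$ the $L^2$ norm of $X_\ell$ is $O(\ell^{-2})$ by orthogonality. Its $L^8$ norm is $O(\ell^{-1})$, like that of $\bar\xi^\pm_\ell$. By interpolation its $L^4$ norm is $O(\ell^{-4/3})$. Replacing $\sigma'$ by $\sigma$ costs $C\delta^{1/4}\le C\ell^{-2}$ in $L^4$. The $L^4$ norm controls $\|\cdot\|$, so eq.~(\ref{X}) holds.

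For larger $\ell$, divide the box into cells of side about $\sqrt\ell$. By eq.~(\ref{lin}), $\bar\xi^\pm_\ell$ has $L^2(\mu)$ norm at most $C(\ell^{-1}+\sqrt N)$. Its variation across a cell obeys the same bound with an extra factor $\ell^{-1/2}$. We freeze $\tau_z\bar\xi_\ell^\pm$ in each cell and apply eq.~(\ref{avg}) to $\sum_zv_z\tau_zU$, which gains a factor $D^{-\kappa_1}$. The weight $\omega$ costs only a power of $\ln D$. This proves eq.~(\ref{X}).

Summing along rows and then along one column writes $q_\ell-q_{2\ell}$ as the divergence of a flow of size $C/\ell$ on $\{0,\dots,4\ell-1\}^2$. By translation invariance, $\mu(P_\ell-P_{2\ell})$ is then a sum of four terms $\ell\,\mu[(\xi_0-\xi_e)X]$. Here $X$ has the form $X_\ell$ or $X_{2\ell}$ and does not involve the sites $0,e$. Lemma~\ref{ibp} and eq.~(\ref{I}) give
\[
|\mu(P-P_{\ell_*})|\le C\sqrt I\sum_\ell\ell^{-\kappa}(1+\ell\sqrt N)
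\le C\sqrt I+C\ell_*^{-\kappa}N=o(N).
\]
Finally, $q_{\ell_*}$ is a convolution, so $\mu(P_{\ell_*})$ is the mean of a uniform block average of $\xi$ times some $X_{\ell_*}$. By eqs.~(\ref{lin}) and (\ref{X}) it is at most $C\ell_*^{-\kappa}(D^{-1}+N)=o(N)$. $\square$

\subsection{Tracer Diffusion and the Composition Current}

The current of a mode $\xi$ across $(0,e)$ is $j_e=\xi_0-\xi_e$ if the bond holds a vacancy, and zero otherwise. For the density mode it always equals $\xi_0-\xi_e$. In this subsection $\xi$ is a composition mode.

Call a function \emph{linear} if it has the form $\sum_x\xi_xF_x$, with each $F_x$ depending only on occupation numbers. For a local linear $\chi$, write $\hat\chi$ for the formal sum $\sum_x\tau_x\chi$. A \emph{form} is a pair $(Y_e)$ of linear functions with $Y_e$ odd for $(0,e)$, extended to all bonds by translation. We put $\langle Y,Y'\rangle=\sum_e\nu(Y_eY_e')$. A form is \emph{closed} if it sums to zero around every closed sequence of moves.

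We use two known results on the infinite lattice.

(i) For every vector $v$ \cite{spohn,quastel},
\[
\inf_\chi\sum_e\nu[(v_ej_e-\nabla_e^\circ\hat\chi)^2]=d\sum_ev_e^2\,\nu[(\xi_0-\xi_e)^2].
\]

(ii) A square-integrable form that is supported on hops and closed for hops equals $(v_ej_e)$, for some $v$, plus an $L^2(\nu)$ limit of forms $(\nabla_e^\circ\hat\chi)$. See Ref.~\cite{quastel}, and Sec.~8 of Ref.~\cite{erignoux} for a detailed proof.

A \emph{family} is a finite collection of local linear functions $K_b$, each odd for its bond $b$. Its \emph{resultant} is the form $\hat K_e=\sum_x\tau_{-x}K_{(x,x+e)}$.

\begin{lemma}\label{fd}
For each $\eta>0$ and each $e$, there are a local linear $\chi_e$ and a family such that
\begin{equation}
j_e-d(\xi_0-\xi_e)-\cL_0\chi_e=\sum_bK_b,\qquad \sum_{e'}\nu(\omega\hat K_{e'}^2)\le\eta^2 .
\label{dec}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $\mathcal S$ be the space of resultants of families whose sum has the form $\cL_0\chi$. Regard $Z=j_e-d(\xi_0-\xi_e)$ as a form with one nonzero component. We must show that $Z$ lies in the closure of $\mathcal S$ in $L^2(\omega\nu)$. By duality it suffices to prove $\langle Y,Z\rangle=0$ for every form $Y\in L^2(\omega^{-1}\nu)$ that annihilates $\mathcal S$.

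Take a closed sequence of exchanges $\sigma_0,\sigma_1,\dots$ in a finite box. The functions $1_{\sigma_i}-1_{\sigma_{i+1}}$ are odd and sum to zero. This remains so after multiplication by a local function of the outside and projection onto linear functions. All $\sigma_i$ have equal weight, so $Y$ is closed for all exchanges. Taking $K_b=\nabla_b^\circ\chi$ shows also that $Y$ is orthogonal to every $\nabla^\circ\hat\chi$.

By (ii), on hops $Y$ is the limit of forms $v_{e'}(\xi_0-\xi_{e'})+\nabla_{e'}\hat\chi$. The estimate (\ref{route}) applies to any closed form, so the limit holds for all exchanges, in $L^2(\omega^{-1}\nu)$. Now
\[
\nu[(\xi_0-\xi_e)\nabla_e\hat\chi]=-2\sum_x\nu[(\xi_0-\xi_e)\tau_x\chi]=0,
\]
because the sum telescopes. Thus $\langle Y,\xi_0-\xi_e\rangle=v_e\,\nu[(\xi_0-\xi_e)^2]$. On hops, $Y$ is the component of $(v_{e'}j_{e'})$ orthogonal to all $\nabla^\circ\hat\chi$. By (i), $\langle Y,j_e\rangle$ is $d$ times the same number. Hence $\langle Y,Z\rangle=0$. $\square$

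Put $d_0=1$ and $d_R=d_S=d$. Then eq.~(\ref{dec}) holds for every mode $\alpha$ with $d_\alpha$ in place of $d$, and with $\chi=K=0$ for the density mode. The identity holds coefficient by coefficient in the $\xi_x$, and both the norm and $d$ are continuous in $c$. One choice of $\chi$ therefore serves for all nearby concentrations, which gives the local uniformity in Theorem~\ref{thm}.

\subsection{Pair Correlations}

Put $Q_{\alpha\gamma}(y)=\mu(\xi_0^\alpha\xi_y^\gamma)$ for $y\neq0$, and $Q(0)=Q(e)$. This matrix is symmetric and even in $y$, and $Q_{00}=0$. Lemma~\ref{ibp} and eq.~(\ref{I}) give
\begin{equation}
Q(y+e)-Q(y)=o(N)\quad\text{uniformly in }y .
\label{smooth}
\end{equation}

Reactions create correlations at the rate $\Gamma_{\alpha\gamma}=\sum_{y\ne0}\nu[\cL_1(\xi_0^\alpha\xi_y^\gamma)]$. We have $\sum_{y\neq0}\nu(\xi_y^\gamma\cL_1\xi_0^R)=ak'(r)\nu(n_0^R\xi_0^\gamma)$, and hence
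\begin{equation}
\Gamma_{RR}=\frac{2(c-r)w_R}{c},\quad
\Gamma_{RS}=-\frac{sw_R+rw_S}{c},\quad
\Gamma_{R0}=(1-c)w_R,\quad \Gamma_{00}=0,
\label{Gamma}
\end{equation}
with the corresponding expressions for S.

Let $p_t$ be the kernel of $e^{t\Delta}$, where $\Delta$ is the lattice Laplacian. We use test kernels
\[
g(y)=\frac12\sum_\pm\int_0^\infty\theta(t)\,p_{Dt}(y\pm y_0)\,dt,\qquad|\theta(t)|\le Ce^{-t/C}.
\]
Put $\varrho=1+\mathrm{dist}(y,\pm y_0)$. Since $L\ge\sqrt D$, the standard heat kernel bounds give
\begin{equation}
\|g\|_1\le C,\qquad|g|\le C\ep,\qquad
|\nabla^ig|\le\frac{C}{D\varrho^{i}}\,e^{-\varrho/(C\sqrt D)}\quad(i=1,2).
\label{g}
\end{equation}

\begin{lemma}\label{pair}
Uniformly in $y_0$,
\begin{equation}
\sum_yg(y)\big[D(d_\alpha+d_\gamma)\Delta Q_{\alpha\gamma}
+(\mathcal JQ+Q\mathcal J^T)_{\alpha\gamma}\big](y)+g(0)\Gamma_{\alpha\gamma}=o(N).
\label{weak}
\end{equation}
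\end{lemma}

\noindent\emph{Proof.} Fix $\eta$, take $\chi$ and $K_b$ from Lemma~\ref{fd}, and let $\ell_0$ exceed their range by five. Replace $g$ by the constant $g(0)$ on $|y|\le\ell_0$. This changes $g$ by $O(1/D)$ at finitely many sites. By eq.~(\ref{smooth}) it changes the left side of eq.~(\ref{weak}) by $o(N)$. Define
\[
G_e^\gamma=\sum_y\psi_e(y)\xi_y^\gamma,\qquad\psi_e(y)=D[g(y-e)-g(y)],
\]
\[
F=\sum_{y\ne0}g(y)\xi_0^\alpha\xi_y^\gamma-\frac1D\sum_e(\chi_e^\alpha G_e^\gamma+\chi_e^\gamma G_e^\alpha).
\]
The function $F$ is bounded, so $\mu(D\cL_0F+\cL_1F)=o(N)$ by eq.~(\ref{stat}). Equation (\ref{g}) gives
\[
\|\psi\|_1\le C\sqrt D,\quad\|\psi\|_2^2\le C\ln D,\quad
\|\nabla\psi\|_1=O(\ln D),\quad\|\nabla\psi\|_2=O(1).
\]
In this proof, constants written $C$ do not depend on $\eta$ once $D$ is large.

\emph{Hops.} Since $g$ is constant near the origin, translation invariance gives
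\[
D\mu(\cL_0F)=\sum_e\mu\big[(j_e^\alpha-\cL_0\chi_e^\alpha)G_e^\gamma-\chi_e^\alpha\cL_0G_e^\gamma\big]
+(\alpha\leftrightarrow\gamma).
\]
Insert eq.~(\ref{dec}). After summation by parts, the gradient terms give $D(d_\alpha+d_\gamma)\sum_yg\,\Delta Q_{\alpha\gamma}$. The remaining terms, $\sum_bK_bG$ and $\chi\cL_0G$, are sums of odd functions. We translate each of them to a bond at the origin.

The result is $\hat KG$, plus finitely many terms of the form $U'\sum_y\psi'(y)\tau_yU$. Here $U'$ and $U$ are local, $\nu(U)=0$, and $\psi'$ is a finite difference of $\psi$. Since $\|\psi'\|_1=O(\ln D)$, Lemma~\ref{couple} lets us evaluate the norms of these terms under $\nu$, with error $o(1)$. They are $O(\|\psi'\|_2)=O(1)$. By Lemma~\ref{ibp} these terms contribute $O(\sqrt I)=o(N)$.

For the main term put $\Phi=\omega\hat K^2$ and $\ell=\lfloor D^{\beta/20}\rfloor$. Split $G=G'+G''$, where $G'=\sum_zq_\ell(z)\tau_zG$. Jensen's inequality and eqs.~(\ref{avg}) and (\ref{lin}) give
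\[
\mu(\Phi G'^2)\le\mu\Big(G^2\sum_zq_\ell(z)\tau_{-z}\Phi\Big)\le[C\eta^2+o(1)]DN .
\]
The kernel of $G''$ has $\ell^1$ norm $O(\ell\ln D)$, so Lemma~\ref{couple} gives $\mu(\Phi G''^2)=\nu(\Phi G''^2)+o(1)$. The part of $G''$ within distance $2\ln D$ of the origin has squared $L^4(\nu)$ norm $O(\ln\ln D)$, by eq.~(\ref{g}). The rest has variance at most $C\ln D$ and is independent of $\Phi\,1_{\rho\le\ln D}$. Hence $\nu(\Phi G''^2)\le[C\eta^2+o(1)]\ln D$.

Altogether $\|\hat KG\|^2\le[C\eta^2+o(1)]DN$. By Lemma~\ref{ibp} and eq.~(\ref{I}), this term contributes at most $[C\eta+o(1)]N$.

\emph{Reactions.} If $y$ is more than two steps from the origin, Lemma~\ref{cubic} and eq.~(\ref{smooth}) give
\[
\mu[\cL_1(\xi_0^\alpha\xi_y^\gamma)]=(\mathcal JQ+Q\mathcal J^T)_{\alpha\gamma}(y)+o(N).
\]
The remaining $y$ contribute $g(0)\Gamma_{\alpha\gamma}+O(\ep N)$. The function $\cL_1(\chi\xi_y)$ has no constant term when $\psi(y)\neq0$, because the two factors are centered and well separated. The terms with $\chi$ therefore contribute $O(N\|\psi\|_1/D)=o(N)$.

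We add the two parts, let $D\to\infty$, and then let $\eta\to0$. $\square$

Equation (\ref{weak}) can now be solved. For the vector $Q_{\cdot0}=(Q_{R0},Q_{S0})^T$, the bracket equals $[D(1+d)\Delta+J]Q_{\cdot0}$. We test it against the entries of $\int_0^\infty e^{Jt}p_{D(1+d)t}(y\pm y_0)\,dt$, which are admissible because $J$ is stable. This gives
\begin{equation}
Q_{\cdot0}(y_0)=\int_0^\infty p_{D(1+d)t}(y_0)\,e^{Jt}\,\Gamma_{\cdot0}\,dt+o(N).
\label{Q0}
\end{equation}
This vector enters the equation for the $(R,S)$ block only through $\sum_yg\,Q_{\cdot0}$. That sum is $o(N)$, since $\iint e^{-(t+t')/C}p_{D(t+t')}(0)\,dt\,dt'=O(1/D)$. In the same way we obtain, for the $(R,S)$ block,
\begin{equation}
Q(y_0)=\int_0^\infty p_{2Ddt}(y_0)\,e^{Jt}\,\Gamma\,e^{J^Tt}\,dt+o(N).
\label{Q1}
\end{equation}

Both integrals are $O(\ep)$. Together with Lemma~\ref{cubic} this gives $N\le C\ep+o(N)$, so $N=O(\ep)$. For fixed $y_0$ we have $p_t(y_0)=(4\pi t)^{-1}+O(t^{-2}+L^{-2})$ when $t\ge1$. Therefore
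\begin{equation}
Q_{\alpha\gamma}(y_0)=\frac{\Gamma_{\alpha\gamma}}{4\pi(d_\alpha+d_\gamma)}\,\ep+o(\ep).
\label{Q}
\end{equation}

Finally, apply eq.~(\ref{stat}) to $F=n_0^R$ and expand $\cL_1n_0^R$ in monomials. The terms of degree one give the first component of $J(\mu(n_0^R)-r,\ \mu(n_0^S)-s)^T$. Those of degree three or more are $o(\ep)$. Up to $o(\ep)$, those of degree two give
\begin{equation}
k'(r)\,\mu[(n_0^A-a)(n_e^R-r)]+\tfrac12ak''(r)\,\mu[(n_0^R-r)(n_e^R-r)].
\label{two}
\end{equation}
Substitute $n^R-r=\xi^R+(r/c)\xi^0$ and $n^A-a=-\xi^R-\xi^S+(a/c)\xi^0$. By eqs.~(\ref{Gamma}) and (\ref{Q}), the expression (\ref{two}) equals $\ep h_R+o(\ep)$. The same holds for S. Multiplication by $J^{-1}$ completes the proof of Theorem~\ref{thm}. $\square$

\subsection{Shift of the $\phi$--$c$ Relation}

By Theorem~\ref{thm}, the plateau is, up to $o(\ep)$, the fixed point of eq.~(\ref{ode}) with $\ep h_R$ and $\ep h_S$ added on the right. Consider a stable chiral branch with $m'(s)<0<m'(r)$. On it $sw_R>rw_S$, and $\phi$ increases with $c$.

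To hold $\phi$ fixed, multiply $r$ and $s$ by $1+\ep u$, and $a$ by $1+\ep v$. The fixed point conditions become
\[
\lambda r(v-u)+w_Ru+h_R=0,\qquad\lambda s(v-u)+w_Su+h_S=0 .
\]
The concentration changes by $\ep[cu+a(v-u)]$. This proves eq.~(\ref{main}), with
\begin{equation}
B=\frac{c\,(rh_S-sh_R)+(a/\lambda)(w_Sh_R-w_Rh_S)}{sw_R-rw_S}.
\label{B}
\end{equation}
Equivalently, if $\phi_\infty(c)$ is the homogeneous ee, then on the plateau
\begin{equation}
\phi_D(t)=\phi_\infty(c)-B\,\phi_\infty'(c)\,\ep+o(\ep).
\label{phi}
\end{equation}
By eq.~(\ref{dom}), no stationary state at concentration $c$ has a larger ee.

SSH made their fit at $k_2=100$, $\lambda=1$ and $\phi=0.6$. There $r=4s$ and $400s^2(6-40s+63s^2)=1$, which gives
\[
s\approx0.02203,\qquad r\approx0.08814,\qquad a\approx0.01718 .
\]
Along the branch above this point, as long as $r\le0.13$, we have $0<m'(r)<600$, $m'(s)<-1400$ and $M^2>3300$. Hence $dc/dM>0$ in eq.~(\ref{stab}), and the fixed point is the highest one and is stable. Equations (\ref{h}) and (\ref{B}) give
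\begin{equation}
c(0.6;\infty)\approx0.127,\qquad B(0.6)\approx\frac{0.29}{d}+\frac{0.35}{1+d}>0.5 .
\label{num}
\end{equation}

Formula (\ref{interp}) is thus incorrect at large $D$ in two respects. The limit used with it, $0.118$, comes from the truncated $k(x)$ and is too low. Even with the correct limit, it predicts a shift of order $1/D$, which is too small by an unbounded factor $\ln D$. Since $B>0$, this conclusion applies to stationary states of the infinite lattice as well as to the plateau.

The coefficient simplifies for strong autocatalysis. Let $k_2\to\infty$ at fixed $\phi$ and $\lambda$, with $\lambda(1-\phi^2)<4$. This inequality selects the highest, stable branch of the limiting equations. Then $c\to0$ and $d\to1$, and to leading order
\[
6k_2rs=1,\qquad 6k_2a(r+s)=\lambda,\qquad h_R=\frac{(6k_2)^2}{2\pi}\,ar^2(a-r).
\]
Equation (\ref{B}) becomes
\begin{equation}
B\to\frac1\pi\left[\frac1{1-\phi^2}-\frac{\lambda(\lambda+2)}{16}(1-\phi^2)\right].
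\label{dilute}
\end{equation}
The two terms of eq.~(\ref{two}) compete. The reactant is depleted near a catalyst, which slows the reaction, while like molecules cluster, which accelerates it. The limit (\ref{dilute}) is negative when
\[
\frac4{\sqrt{\lambda(\lambda+2)}}<1-\phi^2<\min\Big(1,\frac4\lambda\Big).
\]
This range is not empty for $\lambda>\sqrt{17}-1$; an example is $\lambda=3.5$, $\phi=0.2$. For such parameters and a large fixed $k_2$, the ee on the plateau exceeds its homogeneous value for all large $D$, and approaches it from above.

\section{Summary and Discussions}

We have obtained the large-$D$ law of chirality selection in the SSH model, without a closure assumption or a fitted parameter. The reactions create pair correlations, and diffusion in two dimensions removes them so slowly that a residue of order $\ln D/D$ remains. Composition fluctuations spread with the tracer coefficient $Dd$, and density fluctuations with $D$. This accounts for the denominators $d$ and $1+d$ in the shift of the concentration. For the parameters of SSH the shift is positive and decays more slowly than their interpolation allows. For faster recycling it can be negative, so the enhancement of selection by diffusion is not a general rule.

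The result has three limitations. First, equality is proved for a homochiral start and for times up to $\exp(D^\beta)$. At infinite time we prove only the upper bound on the ee, and not the existence of a chiral stationary state. Second, the critical point is excluded, because $J$ is singular there; we do not claim that $B(\phi\to0)$ gives the shift of the critical concentration. Third, the remainder $o(\ep)$ is not explicit, so the theorem does not tell how large $D$ must be before the logarithmic term dominates.

\end{document}
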